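\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,array}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Supp}{\operatorname{Supp}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[subsection]{}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{construction}[subsection]{Construction}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}

\title[Strictly log canonical degenerations]{Strictly log canonical
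degenerations of del Pezzo surfaces: arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all log canonical, non-log terminal del Pezzo surfaces that have
a $\QQ$-Gorenstein smoothing. No assumption is made on the Picard number.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. By a \emph{del Pezzo surface} we mean a normal
projective surface $X$ such that $-K_X$ is an ample $\QQ$-Cartier divisor. It
is \emph{strictly log canonical} if it is log canonical and some point of it
is not log terminal. A \emph{$\QQ$-Gorenstein smoothing} of $X$ is a flat
proper family over a disk with central fiber $X$, smooth general fiber and
$\QQ$-Gorenstein total space.

Log terminal degenerations of del Pezzo surfaces are studied in \cite{Man},
\cite{HP}, \cite{MZ}. In the strictly log canonical case, Hacking \cite{Hac}
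treated the degenerations of $\PP^2$. Prokhorov \cite[Theorem~1.1]{Pro}
classified those of all degrees under the assumption $\rho(X)=1$, leaving the
existence of ten cases open. Without this assumption, Moraga and Z\'u\~niga
\cite[Theorem~1.5]{MZ} recently showed that a normal log canonical
degeneration is of cluster type or lies in a bounded family. We give the exact
list of strictly log canonical degenerations for all Picard numbers. The
notation for singularities is explained in Sect.~\ref{sect-lc}.

\begin{theorem}\label{main}
Let $X$ be a strictly log canonical del Pezzo surface and put $d=K_X^2$. Then
$X$ has a $\QQ$-Gorenstein smoothing if and only if it is one of the surfaces
in the table below and the condition in the last column holds.

Every entry of the table is realized. Each of these surfaces has exactly one
non-log terminal point $o$, and its other singular points are Du Val of
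type~$\rA$.
\end{theorem}

\begin{center}\small
\setlength{\extrarowheight}{4pt}
\begin{tabular}{c|c|c|c|c|c}
No.&$(X\ni o)$&constr.&parameters&$\max\rho(X)$&smoothable\\
\hline
1&$\mathrm{Ell}_d$&cone&$d\ge1$&$1$&$d\le9$\\
\hline
2&$\rQ(a,d+2,b)$&(A)&$d\ge1$, \ $0\le a\le b\le2$&$5-a-b$&$d\le a+b+4$\\
3&$[d+1;[3],[3],[3]]$&(A)&$d\ge1$&$7$&$d\le3$\\
4&$[d+1;[2],[4],[4]]$&(A)&$d\ge1$&$8$&$d\le2$\\
5&$[d+1;[2],[3],[6]]$&(A)&$d\ge1$&$9$&$d=1$\\
\hline
6&$\rQ(a,3,b)$&(B)&$d=2$, \ $0\le a\le b\le1$&$4-a-b$&always\\
7&$\rQ(0,3,b)$&(B)&$d=3$, \ $0\le b\le1$&$3-b$&always\\
8&$[2;[3],[3],[3]]$&(B)&$2\le d\le4$&$8-d$&always\\
9&$[2;[2],[4],[4]]$&(B)&$2\le d\le5$&$9-d$&always\\
10&$[2;[2],[3],[6]]$&(B)&$2\le d\le7$&$10-d$&always
\end{tabular}
\end{center}
\medskip

In No.~1 the surface is the generalized cone over an elliptic curve polarized
by a line bundle of degree $d$. Constructions (A) and (B) are explicit
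sequences of blowups, described in Sect.~\ref{sect-examples} together with the
possible Du Val points. In (A) the system $|-K_X|$ is composed with a pencil.
In (B) it defines a birational map, and $\rho(X)\ge 2$, so Nos.~6--10 have no
counterpart in \cite{Pro}. For instance, the point $[2;[2],[3],[6]]$ occurs in
every degree $d\le7$, whereas for $\rho(X)=1$ it forces $d=1$.

The classification is deduced from a sharp inequality that does not involve
smoothings.

\begin{theorem}\label{ineq}
Every strictly log canonical del Pezzo surface $X$ satisfies
\[
\dim|-K_X|\le K_X^2 .
\]
Equality holds if and only if $X$ is one of the surfaces in the table, the
last column being ignored.
\end{theorem}

For a smoothable surface, semicontinuity gives the opposite inequality. It
then remains to decide when the point $o$ is smoothable. For this we use
\cite[Theorem~1.2]{Pro} and Simonetti's theorem on equivariant smoothings of
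cusps \cite{Sim}. The latter also settles the cases left open in \cite{Pro}.

\begin{corollary}\label{cor}
All the cases listed in \cite[Theorem~1.1]{Pro} occur, including
$[n,2,2;[2]^4]$ with $5\le n\le8$ and $[2,2,n,2,2;[2]^4]$ with $5\le n\le10$.
\end{corollary}

The deformation type of the general fiber is determined by $d$ unless $d=8$.
In that degree there is no further restriction.

\begin{theorem}\label{eight}
If a strictly log canonical del Pezzo surface of degree $8$ has a
$\QQ$-Gorenstein smoothing, then it has one with general fiber
$\PP^1\times\PP^1$ and one with general fiber~$\FF_1$.
\end{theorem}

We do not treat singularities worse than log canonical, and for them no such
finite list exists. Indeed, a smooth del Pezzo surface $S$ degenerates to the
cone over a smooth member of $|-mK_S|$ for every large $m$. See also \cite{CU}
for examples with rational singularities.

Some of our tools have been used before. Semicontinuity of $h^0(-K)$ appears
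in \cite{Man}. The observation that anticanonical divisors are non-reduced
over $o$ is taken from \cite[\S7]{Pro}. Mobile linear systems on anticanonical
rational surfaces are analyzed in \cite{Har}. When $2K_X$ is Cartier, the
surfaces in the table belong to Nakayama's theory of del Pezzo pairs of index
two \cite{Nak}, and our blowups are eliminations in his sense. The main new
ingredient is the identity \eqref{key}. It requires no information about the
index or the log terminal points of $X$, and it replaces the minimal model
program used in \cite{Pro}.

Sections~\ref{sect-lc} and~\ref{sect-local} contain the local results. The
surfaces are constructed in Sect.~\ref{sect-examples}. Theorem~\ref{ineq} is
proved in Sections~\ref{sect-anti}--\ref{sect-bir}, Theorem~\ref{main} and
Corollary~\ref{cor} in Sect.~\ref{sect-proof}, and Theorem~\ref{eight} in
Sect.~\ref{sect-eight}.

\section{Log canonical singularities}\label{sect-lc}

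\begin{case}\label{kawamata}
Let $(X\ni o)$ be a strictly log canonical surface singularity of index $I$
and let $\eta\colon Y\to X$ be its minimal resolution. Write
$K_Y+\Delta=\eta^*K_X$. The \emph{weight} of a curve is the negative of its
self-intersection. By \cite[\S9]{Kaw} (see also \cite[\S2]{Pro}) there are
three possibilities.
\begin{enumerate}
\item $I=1$. Then $\Delta$ is the reduced exceptional curve and
$p_a(\Delta)=1$. Either $\Delta$ is a smooth elliptic curve of weight $d$
(type $\mathrm{Ell}_d$), or all its components are rational (a cusp).
\item $I=2$. The exceptional curve consists of a chain of weights
$n_1,\dots,n_s$, $s\ge1$, and four $(-2)$-curves, two attached to each
extremity of the chain. This type is denoted by $[n_1,\dots,n_s;[2]^4]$. The
coefficients of $\Delta$ are $1$ on the chain and $1/2$ on the other four
curves.
\item $I=3,4,6$. The exceptional curve consists of a central curve of weight
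$n$ and three chains. Read from the center, their weights are the continued
fraction expansions of $r_i/q_i$, where $0<q_i<r_i$, $\gcd(r_i,q_i)=1$, and
$(r_1,r_2,r_3)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The divisor
$\lfloor\Delta\rfloor$ is the central curve, and $\Delta$ has coefficient
$1-1/r_i$ on the first curve of the $i$-th chain. If all $q_i=1$, the type is
denoted by $[n;[r_1],[r_2],[r_3]]$.
\end{enumerate}
In (ii) and (iii) the singularity is rational, and the exceptional curve is a
simple normal crossing tree of rational curves.
\end{case}

\begin{notation}\label{branches}
For $a,b\ge0$ and $n\ge3$ put
\[
\rQ(a,n,b)=[\underbrace{2,\dots,2}_a,n,\underbrace{2,\dots,2}_b;[2]^4].
\]
For this type and for $[n;[r_1],[r_2],[r_3]]$, let $\ell$ be the curve
corresponding to the entry $n$. The connected components of the union of the
remaining exceptional curves are called \emph{branches}. A branch is of one of
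two kinds.
\begin{itemize}
\item A \emph{simple branch} $[r]$ is one curve of weight $r$.
\item A \emph{fork of length $a\ge1$} is a chain of $(-2)$-curves
$C_1,\dots,C_a$, with $C_1$ meeting $\ell$, together with two $(-2)$-curves
$E_1,E_2$ meeting $C_a$.
\end{itemize}
Thus in $\rQ(a,n,b)$ each of the numbers $a,b$ contributes a fork if it is
positive, and two simple branches $[2]$ if it is zero. The simple branches and
the curves $E_1,E_2$ of the forks are called \emph{ends}. The coefficient of
$\Delta$ is $1-1/r$ on an end of weight $r$, and $1$ on all other curves.
\end{notation}

\section{$\QQ$-Gorenstein smoothings of the non-log terminal point}
\label{sect-local}

We quote three results.

\begin{theorem}[{\cite[Proposition~3.1]{HP}}]\label{unobstructed}
A projective log canonical surface with big anticanonical divisor has no
local-to-global obstructions to deformations. In particular, any choice of
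$\QQ$-Gorenstein smoothings of its singular points is induced by a
$\QQ$-Gorenstein smoothing of the surface.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Pro}}]\label{local}
\leavevmode
\begin{enumerate}
\item The singularities $[n;[3],[3],[3]]$, $[n;[2],[4],[4]]$ and
$[n;[2],[3],[6]]$ have a $\QQ$-Gorenstein smoothing if and only if $n\le4$,
$n\le3$ and $n=2$, respectively.
\item If $[n_1,\dots,n_s;[2]^4]$ has a $\QQ$-Gorenstein smoothing, then
$\sum(n_i-3)\le3$. Such a smoothing exists if $s=1$ and $n_1\le6$, and also if
$\sum(n_i-2)\le2$.
\end{enumerate}
\end{theorem}

For $s\ge2$ the index one cover of $[n_1,\dots,n_s;[2]^4]$ is the cusp whose
cycle has weights
\[
(2n_1-2,\ n_2,\dots,n_{s-1},\ 2n_s-2,\ n_{s-1},\dots,n_2).
\]
The dual cycle is obtained by simultaneously replacing each entry $e\ge3$ with
a string of $e-3$ twos, and each maximal string of $j\ge0$ twos with the entry
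$j+3$. The covering involution reflects the first cycle in the entries
$2n_1-2$ and $2n_s-2$, and so it induces a reflection of the dual cycle.

\begin{theorem}[{\cite[Theorem~0.2]{Sim}; see also
\cite[Theorem~I, Corollary~2.3]{PS}}]\label{simonetti}
Suppose that the dual cycle is an anticanonical divisor $D$ on a smooth
rational surface $T$. Suppose that $T$ has an involution which induces the
above reflection of $D$, acts by $-1$ on $H^0(K_T+D)$, and has no fixed points
outside $D$. Then $[n_1,\dots,n_s;[2]^4]$ has a $\QQ$-Gorenstein smoothing.
\end{theorem}

The next statement can also be read off from the general criterion of Park and
Shin \cite[Theorem~II]{PS}.

\begin{proposition}\label{Qsmooth}
Let $d\ge1$. A singularity $\rQ(a,d+2,b)$ has a $\QQ$-Gorenstein smoothing if
and only if $d\le a+b+4$.
\end{proposition}

\begin{proof}
Theorem~\ref{local}(ii) gives necessity. It also gives sufficiency when
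$a=b=0$ or $d\le2$. So let $a+b\ge1$ and $3\le d\le a+b+4$. The dual cycle is
\begin{equation}\label{dual}
(2a+2,\ \underbrace{2,\dots,2}_{d-1},\ 2b+2,\ \underbrace{2,\dots,2}_{d-1}),
\end{equation}
and the reflection fixes the entries $2a+2$ and $2b+2$.

Choose integers $0\le\alpha\le a+1$ and $0\le\beta\le b+1$ with
$\alpha+\beta=d-2$. Consider the smooth complete toric surface with rays
$(0,\pm1)$ and $(\pm1,i)$, $-\beta\le i\le\alpha$. The boundary curves of
$(0,1)$ and $(0,-1)$ have weights $2\alpha$ and $2\beta$. The four curves
adjacent to them have weight $1$, and the others have weight $2$. The
involution $(u,v)\mapsto(u^{-1},-v)$ is free on the torus and changes the sign
of $d\log u\wedge d\log v$. It preserves the curves of $(0,\pm1)$, acting
nontrivially on each, and it exchanges the curves of $(1,i)$ and $(-1,i)$.

Blow up $a+1-\alpha$ general orbits of the involution on the curve of $(0,1)$
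and $b+1-\beta$ general orbits on the curve of $(0,-1)$. Blow up also two
general orbits so that each of the four curves of weight $1$ contains one
center. The proper transform of the boundary is an anticanonical cycle with
weights \eqref{dual}. The involution lifts and permutes the exceptional curves
in pairs, so it is free off this cycle. Now apply Theorem~\ref{simonetti}.
\end{proof}

\section{Construction of the surfaces}\label{sect-examples}

Fix an entry of the table among Nos.~2--10. We start from a surface $W$ with an
effective divisor $Z$, a base point free class $F$ and an integer $k\ge1$ such
that
\begin{equation}\label{anti}
-K\sim Z+kF .
\end{equation}
When we blow up a point where $Z$ has multiplicity $m$, we replace $Z$ by its
proper transform plus $m-1$ times the exceptional curve, and we pull back $F$.
This preserves \eqref{anti}. Proper transforms keep their names. The first
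stage produces a surface $Y_0$, in one of two ways.

\begin{construction}[case (A)]\label{A}
Let $n$ be the weight of $\ell$ in the table. Take $W=\FF_n$ with negative
section $\ell$ and fiber class $F$, and put $k=d$. Assign distinct fibers to
the branches. Let $Z$ be the sum of $2\ell$, the fibers assigned to simple
branches, and twice the fibers assigned to forks. The multiplicities of these
fibers add up to $n+2-d$, so \eqref{anti} holds.

A fiber assigned to a simple branch is left unchanged. A fiber assigned to a
fork is called $C_1$ and is modified as follows.
\begin{itemize}
\item Length $1$: blow up two distinct points of $C_1\setminus\ell$, obtaining
$E_1$ and $E_2$.
\item Length $2$: blow up a point of $C_1\setminus\ell$, obtaining $E_2$; then
$C_1\cap E_2$, obtaining $C_2$; then a point of $C_2\setminus(C_1\cup E_2)$,
obtaining $E_1$.
\end{itemize}
\end{construction}

\begin{construction}[case (B)]\label{B}
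Put $k=1$. If $d=2$, take $W=\PP^2$, a line $\ell$, $Z=2\ell$ and $F\sim\ell$.
If $d\ge3$, choose a simple branch $[r]$ with $r\ge d-1$. Take $W=\FF_{d-1}$
with a fiber $\ell$, and let the negative section $\sigma$ represent the chosen
branch. Put $Z=2\ell+\sigma$ and $F\sim\sigma+(d-1)\ell$. In both cases
\eqref{anti} holds and $F^2=d-1$.

To the branches not yet represented assign distinct points of $\ell$, not lying
on $\sigma$.
\begin{itemize}
\item Simple branch: blow up the point.
\item Fork of length $1$: blow up the point, obtaining $E_2$; then
$\ell\cap E_2$, obtaining $C_1$; then a point of
$C_1\setminus(\ell\cup E_2)$, obtaining $E_1$.
\end{itemize}
After this $\ell$ has weight $3$ in Nos.~6, 7 and weight $2$ in Nos.~8--10.
\end{construction}

\begin{case}\label{last}
In both cases the divisor $Z$ on $Y_0$ has the required dual graph. Its
multiplicity is $1$ on the ends and $2$ on the other curves. All weights are as
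required, except that those of the ends may be too small.

The \emph{last stage} is common to (A) and (B). For each end $E$, repeatedly
blow up a point of $E$ lying on no other component of $Z$, until $E$ has the
required weight. The same point of $E$ may be used several times. Call the
result $Y$. Over a point used $j$ times lies a chain consisting of one
$(-1)$-curve, which meets $E$, and $j-1$ curves of weight $2$ disjoint from
$Z$. Let $\eta\colon Y\to X$ contract $\Supp Z$ and these $(-2)$-curves.
\end{case}

\begin{proposition}\label{exist}
The surface $X$ is a strictly log canonical del Pezzo surface with $K_X^2=d$
and $\dim|-K_X|\ge d$. Its singularities are the prescribed point $o$ and one
point $\rA_{j-1}$ for each point used $j\ge2$ times in the last stage. If $N$
distinct points are used in the last stage and there are $\nu$ branches, then
\[
\rho(X)=N+1-\nu\quad\text{in case \textup{(A)}},\qquad
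\rho(X)=N\quad\text{in case \textup{(B)}}.
\]
\end{proposition}

\begin{proof}
The contracted configurations are those of rational singularities. By Artin's
criterion \cite{Art}, $X$ exists as a normal projective surface, and it is
$\QQ$-factorial. Its singularities are as stated. With $\Delta$ as in
\ref{branches},
\[
L:=-\eta^*K_X=-K_Y-\Delta\sim_{\QQ}kF+(Z-\Delta).
\]
The divisor $Z-\Delta$ is effective with the same support as $Z$, and its
coefficient at $\ell$ is $1$. The class $F$ is trivial on all components of $Z$
except $\ell$, and $F\cdot\ell=1$. Since $L$ is trivial on the components of
$Z$, we get
\[
L^2=kL\cdot F=k(kF^2+1)=d.
\]
A curve $B\not\subset Z$ has $L\cdot B\ge0$, with equality only if $F\cdot B=0$
and $B\cap Z=\varnothing$. The only such curves are the $(-2)$-curves created
in the last stage. Hence $-K_X$ is ample by the Nakai--Moishezon criterion.
Also $\dim|-K_X|\ge\dim|kF|=d$.

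Let $z$ be the number of components of $Z$. Then $\rho(X)=\rho(Y_0)-z+N$. By
construction $\rho(Y_0)=z+1-\nu$ in case (A), and $\rho(Y_0)=z$ in case (B).
\end{proof}

\begin{case}\label{count}
In the last stage a simple branch $[r]$ is blown up $r$ times in case (A). In
case (B) it is blown up $r-1$ times, except for $\sigma$, which is blown up
$r-d+1$ times. The Du Val points of $X$ correspond to arbitrary partitions of
these numbers. A fork of length $1$ in case (A) carries two points, and every
other fork carries one. Taking all points distinct gives the column
$\max\rho(X)$ of the table. In case (B) at least two branches are different
from $\sigma$, so $\rho(X)\ge2$.
\end{case}

\section{The anticanonical linear system}\label{sect-anti}

\begin{notation}
In Sections~\ref{sect-anti}--\ref{sect-bir}, $X$ is an arbitrary strictly log
canonical del Pezzo surface and $\eta\colon Y\to X$ is its minimal resolution.
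We put
\[
L=-\eta^*K_X=-K_Y-\Delta,\qquad C=\lfloor\Delta\rfloor\ne0 .
\]
\end{notation}

The following lemma is known (cf.\ \cite[\S\S7--9]{Pro}). We include a proof
that does not use the Picard number.

\begin{lemma}\label{cone}
The surface $X$ has only one non-log terminal point $o$. If its index is
greater than $1$, then $Y$ is rational. If its index is $1$, then $X$ is a cone
as in No.~$1$. Every such cone is a del Pezzo surface with
$\dim|-K_X|=K_X^2=d$.
\end{lemma}

\begin{proof}
The divisor $L$ is nef and big, and $K_Y+\lceil L\rceil=-C$. By
Kawamata--Viehweg vanishing, $H^1(\OOO_Y(-C))=H^2(\OOO_Y(-C))=0$. Hence $C$ is
connected, so $o$ is unique, and the restriction
$H^1(\OOO_Y)\to H^1(\OOO_C)$ is bijective. Since $-K_Y$ is big, $Y$ is
birationally ruled. If the index is greater than $1$, then $H^1(\OOO_C)=0$ and
$Y$ is rational.

If the index is $1$, then $Y$ is ruled over an elliptic curve $T$, and
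$H^1(\OOO_T)\to H^1(\OOO_C)$ is nonzero. So $C$ dominates $T$ and is a smooth
elliptic curve. For a general fiber $f$ we have
$0<L\cdot f\le2-C\cdot f$, so $C$ is a section. Suppose that some fiber is
reducible, and let $B$ be its component meeting $C$. Then $B$ is not
$\eta$-exceptional, because $C=\eta^{-1}(o)$. But
$L\cdot B\le-K_Y\cdot B-1\le0$, a contradiction.

So $Y$ is a $\PP^1$-bundle over $T$ with a section of weight $d>0$. Such a
bundle splits, and $X$ is a cone. On any such cone $L$ is the class of a
section disjoint from $C$. Hence $-K_X$ is ample, $L^2=d$ and $h^0(L)=d+1$.
\end{proof}

\begin{case}\label{fixed}
If $\dim|-K_X|\le0$, the inequality of Theorem~\ref{ineq} is strict. So from
now on we assume that $o$ has index greater than $1$ and that
$\dim|-K_X|\ge1$.

Comparing the divisors of a rational $2$-form on $X$ and on $Y$, we see that
$D\mapsto\Delta+\eta^*D$ is a bijection $|-K_X|\to|-K_Y|$. Every $D\in|-K_X|$
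passes through $o$, since $K_X$ is not Cartier there. So $\eta^*D$ has a
positive coefficient at each curve over $o$. Write
\[
|-K_Y|=Z+|M|,
\]
where $Z$ is the fixed part. Then $Z\ge\Delta$, and the inequality is strict at
each curve over $o$. As $Z$ is integral, $Z\ge2C$. In particular, $Z$ is not
reduced.
\end{case}

\begin{lemma}\label{mobile}
We have $M\sim kF$, where $F$ is a smooth rational curve moving in a base point
free system, and either $F^2=0$, or $F^2>0$ and $k=1$. Moreover,
\[
F\cdot Z=2,\qquad \dim|-K_X|=k(F^2+1).
\]
\end{lemma}

\begin{proof}
Since $Y$ is rational, Bertini's theorem shows that a general member of $|M|$
is a sum $F_1+\dots+F_k$ of distinct, linearly equivalent, irreducible curves
not contained in $Z$. Here $k=1$ unless $|M|$ is composed with a pencil. Put
$F=F_k$; this curve is nef.

Anticanonical divisors on $Y$ are connected, because $H^1(\OOO_Y(K_Y))=0$.
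Hence $F\cdot Z>0$, and
\[
2p_a(F)-2=F\cdot(K_Y+F)=-F\cdot Z-(k-1)F^2<0 .
\]
Thus $F\simeq\PP^1$. Restricting to $F$ and using $H^1(\OOO_Y)=0$, we find that
$|F|$ is base point free of dimension $F^2+1$. If $F^2>0$, then $|F|$ has a
two-dimensional image. The same is then true of $|M|$, so $k=1$. In either case
$(k-1)F^2=0$, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{ell}
Exactly one component $\ell$ of $Z$ meets $F$. It has multiplicity $2$ in $Z$,
and $F\cdot\ell=1$. The divisor $Z$ is connected.
\end{lemma}

\begin{proof}
Put $D'=Z+F_1+\dots+F_{k-1}$, so that $K_Y+D'\sim-F$. Then
\[
h^1(\OOO_{D'})\le h^2(\OOO_Y(-D'))=h^0(\OOO_Y(-F))=0,\qquad
\chi(\OOO_{D'})=\tfrac12D'\cdot F=1 .
\]
So $D'$ is connected, and $p_a(D'_{\red})\ge0$.

Suppose that $F\cdot Z_{\red}=2$. Then $R=D'_{\red}+F$ has
$p_a(R)=p_a(D'_{\red})+1\ge1$, and Riemann--Roch gives
$h^0(K_Y+R)\ge p_a(R)\ge1$. This is impossible, since $K_Y+R\sim Z_{\red}-Z$
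and $Z$ is not reduced. Hence $F\cdot Z_{\red}=1$, which proves the first two
assertions. Finally, $Z+\sum F_i$ is connected, and the curves $F_i$ meet $Z$
only along $\ell$. So $Z$ is connected.
\end{proof}

\begin{proposition}\label{defect}
Let $c\in[0,1]$ be the coefficient of $\ell$ in $\Delta$. Then
\begin{equation}\label{key}
K_X^2-\dim|-K_X|=L\cdot Z+k(1-c).
\end{equation}
Consequently $\dim|-K_X|\le K_X^2$. If equality holds, then $\ell\subset C$,
$\Supp Z=\eta^{-1}(o)$, and $X\setminus\{o\}$ has only Du Val singularities.
\end{proposition}

\begin{proof}
Since $\Supp\Delta\subset\Supp Z$, Lemma~\ref{ell} gives $\Delta\cdot F=c$.
Hence $L\cdot F=F^2+2-c$. As $L\cdot\Delta=0$,
\[
K_X^2=L\cdot(-K_Y)=L\cdot Z+k(F^2+2-c).
\]
Subtracting the formula of Lemma~\ref{mobile} we get \eqref{key}.

Both terms on the right of \eqref{key} are non-negative. If they vanish, then
$c=1$ and $Z$ is $\eta$-exceptional. Since $Z$ is connected and contains all
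curves over $o$, its support is $\eta^{-1}(o)$. Since $\Delta\le Z$, the
divisor $\Delta$ vanishes over the other singular points.
\end{proof}

By Lemma~\ref{cone} and Propositions~\ref{exist} and~\ref{defect}, the
inequality of Theorem~\ref{ineq} holds, and all surfaces in the table attain
equality. It remains to identify $X$ under the assumption
\[
\dim|-K_X|=K_X^2=d=k(F^2+1),
\]
which we keep until the end of Sect.~\ref{sect-bir}.

\begin{lemma}\label{type}
The point $o$ is of type $\rQ(a,k+2,b)$ or $[k+1;[r_1],[r_2],[r_3]]$, and
$\ell$ is the curve so denoted in \textup{\ref{branches}}. The divisor $Z$ has
multiplicity $1$ on the ends and $2$ on the other curves.
\end{lemma}

\begin{proof}
Let the index be $2$. By \ref{fixed}, the divisor $R=Z-2\Delta$ is effective.
It does not contain $\ell$, so $F\cdot R=0$. For every curve $E$ over $o$,
\[
(kF+R)\cdot E=(-K_Y-2\Delta)\cdot E=K_Y\cdot E\ge0 .
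\]
Hence $R^2\ge0$, and $R=0$ by negative definiteness. Now
$K_Y\cdot E=kF\cdot E$. So $\ell$ has weight $k+2$ and all other curves over
$o$ have weight $2$.

Let the index be greater than $2$. Then $\ell$ is the central curve, of weight
$n$ say. We have $Z-\Delta\equiv L-kF$. So $Z-\Delta$ is numerically trivial on
the three chains, and its coefficient at $\ell$ is $1$. Therefore its
coefficient at the first curve of the $i$-th chain is $q_i/r_i$. By
\ref{kawamata}(iii), the coefficient of $Z$ at that curve is $1+(q_i-1)/r_i$.
This is an integer, so $q_i=1$ and the coefficient is $1$. Finally,
$k=-(Z-\Delta)\cdot\ell=n-\sum1/r_i=n-1$.
\end{proof}

\begin{case}\label{reduction}
Let $G\not\subset Z$ be a $(-1)$-curve with $F\cdot G=0$. Then
$Z\cdot G=-K_Y\cdot G=1$. So $G$ meets $Z$ in a single point, transversally,
and this point lies on an end and on no other component. Contract $G$. The
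relation \eqref{anti} persists, and the image of $Z$ has the same dual graph
and multiplicities. The only change is that the weight of one end drops by one.

Repeat this as long as possible, and denote the resulting surface by $Y_0$. We
keep the letters $Z$, $F$, $\ell$ for the images. Then $Y$ is obtained from
$Y_0$ as in the last stage~\ref{last}, and
\begin{equation}\label{minimal}
\text{every $(-1)$-curve $G$ on $Y_0$ with $F\cdot G=0$ is a component of $Z$.}
\end{equation}
On $Y_0$ the curves $C_i$ of a fork still have weight $2$, while $E_1$ and
$E_2$ have weight at most $2$.

The minimal resolution $Y$ determines $X$: the contracted curves are the
components of $Z$ and the curves with $F\cdot B=0$ disjoint from $Z$, since
$L\equiv kF+(Z-\Delta)$. So it suffices to show that $(Y_0,Z,F)$ arises from
Construction~\ref{A} or~\ref{B}.
\end{case}

\section{Proof of Theorem~\ref{ineq}: Fibrations}\label{sect-fib}

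Here we assume that $F^2=0$. Then $k=d$, and $|F|$ defines a rational curve
fibration $Y_0\to\PP^1$ with section $\ell$. Each branch lies in a fiber.

\begin{lemma}\label{fibers}
Each branch is the support of a whole fiber, and all other fibers are smooth.
\end{lemma}

\begin{proof}
Let $B\not\subset Z$ be a component of a reducible fiber. Then $B^2<0$ and
$K_{Y_0}\cdot B=-Z\cdot B\le0$. By \eqref{minimal}, $B$ is a $(-2)$-curve
disjoint from $Z$. The fiber is connected and meets $\ell\subset Z$, so no such
$B$ exists. Thus the support of a reducible fiber is a connected subcurve of
$Z-2\ell$. It contains the branch that it meets, so it equals that branch. An
irreducible fiber is smooth, because there is a section.
\end{proof}

\begin{lemma}\label{forksA}
Every fork has length $1$ or $2$. On $Y_0$ the weights of $E_1,E_2$ are $1,1$
in the first case and, up to order, $1,2$ in the second.
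\end{lemma}

\begin{proof}
Let the length be $a$. The curve $C_1$ meets the section $\ell$, so it has
multiplicity $1$ in the fiber. Intersecting the fiber successively with
$C_1,\dots,C_a$, we find that $C_i$ has multiplicity $i$ and that the
multiplicities of $E_1$ and $E_2$ add up to $a+1$. Intersecting with $E_j$, we
find that its multiplicity is $a/w_j$, where $w_j\in\{1,2\}$ is its weight. The
equation $a/w_1+a/w_2=a+1$ has only the stated solutions.
\end{proof}

Contract $E_1,E_2$ in each fork of length $1$. Contract $E_1,C_2,E_2$, in this
order, in each fork of length $2$. None of these curves meets $\ell$, and all
fibers become smooth. We obtain $\FF_n$ with negative section $\ell$, and the
inverse process is Construction~\ref{A}. By Lemma~\ref{type}, $X$ is one of
Nos.~2--5.

\section{Proof of Theorem~\ref{ineq}: Birational contractions}\label{sect-bir}

Now assume that $F^2>0$. Then $k=1$ and $d=F^2+1$. The branches are orthogonal
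to $F$, so by the Hodge index theorem they are negative definite on $Y_0$.

\begin{lemma}\label{forksB}
If a branch on $Y_0$ contains a $(-1)$-curve, then it is either simple or a
fork of length $1$ whose ends have weights $1$ and $2$.
\end{lemma}

\begin{proof}
Consider a fork of length $a$ with $E_1^2=-1$. If $E_2^2=-1$, then
$(E_1+C_a+E_2)^2=0$. If $E_2^2=-2$ and $a\ge2$, then
$(2E_1+2C_a+E_2+C_{a-1})^2=0$. Both equalities contradict negative
definiteness.
\end{proof}

Each branch as in Lemma~\ref{forksB} contracts to a smooth point. For a fork,
contract $E_1$, $C_1$, $E_2$ in this order. Let $Y_0\to W$ be the contraction
of all these branches. They go to distinct points of $\ell$, and the inverse
process consists of the blowups listed in Construction~\ref{B}. Denote by $Z_W$
the image of $Z$.

\begin{lemma}\label{W}
Either $W=\PP^2$, $Z_W=2\ell$, and $\ell$ and $F$ are lines, or $W=\FF_e$ with
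$e\ge2$, $\ell$ is a fiber, $Z_W=2\ell+\sigma$ and $F\sim\sigma+e\ell$, where
$\sigma$ is the negative section.
\end{lemma}

\begin{proof}
We first show that $W$ has no $(-1)$-curve $G$ with $F\cdot G=0$. By
construction such a curve is not a component of $Z_W$. So $Z_W\cdot G=1$, and
$G$ is disjoint from $\ell$, which has multiplicity $2$. Then $G$ comes from a
$(-1)$-curve on $Y_0$, contrary to \eqref{minimal}.

The divisor $K_W+F\sim-Z_W$ is not nef, while $F$ is nef. By the cone theorem,
$K_W+F$ is negative on some $K_W$-negative extremal ray. By the previous
paragraph this ray is not spanned by a $(-1)$-curve. So either $W=\PP^2$, or
$W=\FF_e$ and $(K_W+F)\cdot f<0$ for a fiber $f$.

If $W=\PP^2$, then $F\cdot\ell=1$ shows that $\ell$ and $F$ are lines, and
$Z_W=2\ell$.

Let $W=\FF_e$. Since $F$ is nef and big, $F\cdot f>0$. Hence
$F\cdot f=Z_W\cdot f=1$. So $\ell$ is a fiber, and $Z_W$ has exactly one
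horizontal component $\sigma$, of multiplicity $1$. All components of $Z_W$
other than $\ell$ are orthogonal to $F$, so none of them is a fiber. Thus
$Z_W=2\ell+\sigma$. As $F\cdot\sigma=0$, the curve $\sigma$ is the negative
section and $F\sim\sigma+e\ell$. It is not a $(-1)$-curve, so $e\ge2$.
\end{proof}

In the first case $d=2$. In the second case $d=e+1\ge3$, and $\sigma$ is the
image of a simple branch $[r]$ with $r\ge e=d-1$. In both cases all forks were
contracted, so they have length $1$. Thus $Y_0$ is given by
Construction~\ref{B}, and Lemma~\ref{type} with $k=1$ leaves exactly
Nos.~6--10. This completes the proof of Theorem~\ref{ineq}.\qed

\section{Proof of Theorem~\ref{main}}\label{sect-proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $\XX$ be a $\QQ$-Gorenstein smoothing of $X$. Its general fiber is a smooth
del Pezzo surface of degree $d=K_X^2$, so it has $h^0(-K)=d+1$. The reflexive
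sheaf $\OOO_{\XX}(-K_{\XX})$ is flat over the disk. Its restriction to $X$ is
torsion free, and hence embeds in $\OOO_X(-K_X)$. By semicontinuity,
$\dim|-K_X|\ge d$. By Theorem~\ref{ineq}, $X$ is in the table.

Conversely, let $X$ be in the table. Its existence and its singularities are
given by Lemma~\ref{cone} and Proposition~\ref{exist}. Du Val points are
smoothable. So by Theorem~\ref{unobstructed}, $X$ has a $\QQ$-Gorenstein
smoothing if and only if $(X\ni o)$ has one. For $\mathrm{Ell}_d$ the condition
is $d\le9$ \cite{Pin}. For Nos.~2, 6 and 7 it is given by
Proposition~\ref{Qsmooth}, and for the remaining entries by
Theorem~\ref{local}(i). This yields the last column.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor}}]
By Proposition~\ref{exist} and \ref{count}, a surface among Nos.~2--10 has
$\rho(X)=1$ exactly when it is of type (A) and each branch carries a single
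point in the last stage. This means that there is no fork of length $1$ and
that each simple branch $[r]$ gives a point $\rA_{r-1}$. Together with the
cones, these are the surfaces of \cite[Theorem~1.1]{Pro}. The two series in
question are No.~2 with $n=d+2$ and $(a,b)=(0,2)$ or $(2,2)$. They are
smoothable for $n\le8$ and $n\le10$, respectively.
\end{proof}

\section{Smoothings in degree eight}\label{sect-eight}

By Theorem~\ref{main}, a smoothable surface of degree $8$ is either a cone or
No.~2 with $a=b=2$. Every elliptic curve is an anticanonical curve both on
$\PP^1\times\PP^1$ and on $\FF_1$, and any two line bundles of degree $8$ on it
differ by a translation. So for cones Theorem~\ref{eight} follows by sweeping
out the anticanonical cone over either surface with hyperplane sections
\cite{Pin}.

In the other case $o$ is of type $\rQ(2,10,2)$. This singularity is taut, that
is, it is determined by its graph \cite{Lau}, \cite{NW}. We use two models of
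it. The first is a quotient of a complete intersection cusp, in the spirit of
\cite{NW}.

Given a smoothing with Milnor fiber $M_o$ and an end $E$, take a curve germ
whose proper transform meets the exceptional curve transversally at one point,
lying only on $E$. Denote by $m(E)\in H_1(M_o,\ZZ)$ the class of its link.

\begin{lemma}\label{model}
The singularity $\rQ(2,10,2)$ has a $\QQ$-Gorenstein smoothing such that
$H_1(M_o,\ZZ)=\ZZ/4$ and, on the two ends of each fork, $m$ takes the values
$1$ and $-1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive sixth root of unity. Let
$\Gamma\subset\mathrm{SL}_2(\CC)$ be the group of order $12$ generated by
$h=\operatorname{diag}(\zeta,\zeta^{-1})$ and
$g\colon(x_1,x_2)\mapsto(x_2,-x_1)$. Let $\chi$ be its character with
$\chi(h)=1$ and $\chi(g)=-1$. The action
$\gamma(x,y)=(\gamma x,\chi(\gamma)\gamma y)$ on $\CC^2\times\CC^2$ is free
outside the origin. It preserves the cone $U=\{x_1y_2=x_2y_1\}$ and the
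function
\[
\phi=x_1y_2+x_2y_1+x_1^6+x_2^6+y_1^6+y_2^6 .
\]
Put $V=U\cap\{\phi=0\}$. Blow up the vertex of $U$, writing $x=tu_1v$ and
$y=tu_2v$ with $(u,v)\in\PP^1\times\PP^1$. The proper transform $\tilde V$ of
$V$ is given by
\[
2u_1u_2v_1v_2+t^4(u_1^6+u_2^6)(v_1^6+v_2^6)=0 .
\]
Its exceptional curve is the cycle of four lines $B_i=\{t=u_i=0\}$ and
$\Lambda_j=\{t=v_j=0\}$. Near this cycle $\tilde V$ is smooth, except for
$\rA_3$ points at the four nodes. Thus $V$ is an isolated complete intersection
singularity, and $\phi\colon U/\Gamma\to\CC$ is a $\QQ$-Gorenstein smoothing of
$V/\Gamma$. The Milnor fiber of $V$ is simply connected \cite{Ham}. So
$H_1(M_o,\ZZ)=\Gamma^{\mathrm{ab}}=\ZZ/4$, with $g\mapsto1$ and $h\mapsto2$.

We now determine the type of $V/\Gamma$. The lines $\Lambda_j$ are exchanged by
$g$ and fixed pointwise by $h$. Each $B_i$ is invariant, with generic
stabilizer $\{\pm1\}$. So the exceptional curve of $\tilde V/\Gamma$ is a chain
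$\bar B_1,\bar\Lambda,\bar B_2$. The singular points of $\tilde V/\Gamma$ are
the following.
\begin{itemize}
\item At a node, $\tilde V$ has the form $u'v'=t^4$, and $h^{\pm1}$ acts with
weights $(1,\zeta^{-2},\zeta)$ on $(u',v',t)$. The quotient is the $\rA_1$
point $(v't^2)^2=u'\cdot v'^3$.
\item Each $B_i$ contains six points with stabilizer of order $4$, forming two
orbits. A generator of the stabilizer acts by $-1$ along $B_i$ and by
$\sqrt{-1}$ in the normal direction. This gives two more $\rA_1$ points on
$\bar B_i$.
\end{itemize}
The divisor $t=0$ on $\tilde V$ is the reduced cycle, and it has degree $-1$ on
each line. Adjacent lines have intersection number $1/4$. So all four lines
have self-intersection $-3/2$. The pullbacks of $\bar B_i$ and $\bar\Lambda$
are $2B_i$ and $6(\Lambda_1+\Lambda_2)$. Hence $\bar B_i^2=-1/2$ and
$\bar\Lambda^2=-9$. After resolving the $\rA_1$ points these curves have
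weights $2$ and $10$. So $V/\Gamma$ is of type $\rQ(2,10,2)$.

The two ends attached to $\bar B_i$ correspond to the two orbits above. Let $p$
be a point of one of them, and let $\gamma_p$ be the element of its stabilizer
that acts by $\sqrt{-1}$ in the normal direction. The image of an invariant
disk through $p$, transversal to $B_i$, is a germ as in the definition of $m$.
Its link has class $\gamma_p$. The map $p\mapsto\gamma_p$ is an equivariant
bijection onto the six elements $gh^j$. So the two orbits correspond to the two
conjugacy classes $\{gh^{\mathrm{even}}\}$ and $\{gh^{\mathrm{odd}}\}$. Their
images in $\ZZ/4$ are $1$ and $-1$.
\end{proof}

\begin{lemma}\label{swap}
The singularity $\rQ(2,10,2)$ has an automorphism that exchanges the two ends
of one fork and preserves each end of the other.
\end{lemma}

\begin{proof}
Consider the germ
\[
\{z^2=(x_1^2-x_2^{34})(x_2^2-x_1^{34})\}/\boldsymbol\mu_{16}(1,1,10).
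\]
It is a double cover of $\CC^2/\boldsymbol\mu_{16}(1,1)$. The minimal
resolution of the latter has a chart with coordinates $s=x_1^{16}$ and
$w=x_2/x_1$. Over it the normalized cover is
\[
(zx_1^6)^2=s(w^2-s^2)(1-w^{34}s^2),
\]
and the other chart is symmetric. So the preimage of the exceptional curve has
self-intersection $-8$ and passes through two points of type $\mathrm D_4$. The
three outer curves of each $\mathrm D_4$ correspond to the three components of
the branch curve through that point. Resolving these points gives the graph
$\rQ(2,10,2)$. The ends of one fork correspond to $x_2=\pm x_1^{17}$, and those
of the other to $x_1=\pm x_2^{17}$.

If $\lambda^{288}=-1$, then
$(x_1,x_2,z)\mapsto(\lambda x_1,\lambda^{17}x_2,\lambda^{18}z)$ is an
automorphism of the germ. It preserves each of the first two curves and
exchanges the last two.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{eight}}]
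Let $X$ be as in No.~2 with $a=b=2$ and $d=8$. The last stage consists of two
blowups, on ends $E$ and $E'$ of different forks. Let $G$ and $G'$ be the
images in $X$ of the two exceptional curves. The point $o$ is the only singular
point of $X$, and $-K_X\cdot G=-K_X\cdot G'=1/2$. The group $H_2(Y,\ZZ)$ is
generated by $\ell$ and the components of the singular fibers. It surjects onto
$H_2(X,\ZZ)$, because $\eta^{-1}(o)$ is simply connected. So $G$ and $G'$
generate $H_2(X,\ZZ)$.

Identify $(X\ni o)$ with the germ of Lemma~\ref{model}. By Lemma~\ref{swap} we
can choose the identification so that $m(E')=m(E)$, and we can also choose it
so that $m(E')=-m(E)$. In either case extend the local smoothing to $X$ by
Theorem~\ref{unobstructed}. The general fiber $S$ is $\PP^1\times\PP^1$ or
$\FF_1$. Since $X$ is homotopy equivalent to $S/M_o$, there is an exact
sequence
\[
H_2(S,\ZZ)\longrightarrow H_2(X,\ZZ)\overset{\partial}{\longrightarrow}
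H_1(M_o,\ZZ)=\ZZ/4 .
\]
The first map preserves the anticanonical degree. The class $iG+jG'$ has degree
$(i+j)/2$, and $\partial$ sends it to $\pm(i\,m(E)+j\,m(E'))$.

If $m(E')=m(E)$, then every class coming from $S$ has $i+j\equiv0\pmod4$, and
so has even degree. Hence $S\simeq\PP^1\times\PP^1$. If $m(E')=-m(E)$, then
$G+G'$ lifts to a class of degree $1$ on $S$. Hence $S\simeq\FF_1$.
\end{proof}

\end{document}
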